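\documentclass[a4paper, 12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\title[Orientability of NB-spaces]{A short proof of the orientability theorem for Alexandrov spaces and NB-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\top}{\mathrm{top}}
\newcommand{\cpt}{\mathrm{c}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\begin{abstract}
Mitsuishi proved that the usual definitions of orientability agree for NB-spaces, a class containing all Alexandrov spaces without boundary, and that the top homology of a non-compact connected NB-space vanishes.
We derive his theorem in full from one computation of the top cohomology, carried out for all coefficient groups at once.
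The same computation gives his Poincar\'e-type duality theorem without the use of good coverings.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

An Alexandrov space without boundary is a manifold outside a small closed set.
At a point of that set, its local homology may differ from that of Euclidean space.
So the definitions of orientability which agree for manifolds have to be compared anew.

Yamaguchi (\cite{Y}) and Petrunin (\cite{Pet}) considered orientability for such spaces.
Harvey and Searle (\cite{HS}), following a computation of Grove and Petersen (\cite{GP}), showed that the top cohomology detects whether the manifold-part is orientable.
The passage to homology, including the existence of an integral fundamental class, is due to Mitsuishi (\cite{Mi}).
The purpose of this paper is to give a short proof of his theorem.

We write $H_\ast$, $H^\ast$ and $H^\ast_\cpt$ for singular homology, cohomology and compactly supported cohomology.
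Omitted coefficients are $\Z$, and $(X|K)$ stands for the pair $(X, X \setminus K)$.
Connected spaces are non-empty.

\subsection{NB-spaces and the orientability theorem}

\begin{definition}[\cite{HS}, \cite{Mi}]
An {\it NB-space of dimension $n$} is a separable metrizable space $X$ with the following property.
If $n=1$, then $X$ is a one-manifold without boundary.
If $n \ge 2$, then each $x \in X$ is the apex of an open neighborhood homeomorphic to
$c(\Sigma) = \Sigma \times [0,\infty)/\Sigma \times \{0\}$,
for some compact connected NB-space $\Sigma$ of dimension $n-1$.
\end{definition}

We call such neighborhoods {\it conical}; for $n=1$ we use the cone over two points.
The {\it manifold-part} $X_\top$ is the open set of points having an open neighborhood homeomorphic to $\mathbb R^n$.
The conditions (c) and (d) below are recalled in Definition \ref{def:ori}.

\begin{theorem}[{\cite[Theorem 1.8]{Mi}}] \label{thm:main}
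The following holds for every connected NB-space $X$ of dimension $n$.
\begin{itemize}
\item[(A)] These four conditions are equivalent:
\begin{itemize}
\item[(a)] $X_\top$ is an orientable manifold;
\item[(b)] $H^n_\cpt(X) \cong \Z$, and $H^n(X|x) \to H^n_\cpt(X)$ is an isomorphism for all $x \in X$;
\item[(c)] $X$ has a cohomological orientation;
\item[(d)] $X$ has a homological orientation.
\end{itemize}
For compact $X$, they are also equivalent to each of:
\begin{itemize}
\item[(e)] $H_n(X) \cong \Z$;
\item[(f)] $H_n(X) \neq 0$;
\item[(g)] $H^n(X) \cong \Z$;
\item[(h)] $H^n(X)$ has positive rank.
\end{itemize}
Moreover, $H_n(X) \neq 0$ implies that $X$ is compact and that $H_n(X) \to H_n(X|x)$ is an isomorphism for all $x \in X$.
\item[(B)] If $X$ is compact and satisfies these conditions, then $H_{n-1}(X)$ is torsion-free.
\item[(C)] If $X$ is not compact, then $H_n(X;G)=0$ for all abelian groups $G$.
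\end{itemize}
\end{theorem}

The proof in \cite{Mi} starts from the computation of \cite{GP} and \cite{HS}.
It then establishes (A), (B) and (C) by a simultaneous induction on $n$.
The vanishing theorem (C), which needs (A) and (B) in dimension $n-1$, is obtained by transporting local classes along arcs and by a Mayer--Vietoris argument.
It is in turn needed for (A) and (B) in dimension $n$.

We show that the initial computation suffices, once it is made for an arbitrary coefficient group $A$.
In the oriented case it gives an isomorphism $\int : H^n_\cpt(X;A) \to A$, natural in $A$.
Now take for $A$ the group of singular $n$-chains modulo boundaries, and let $\tau \in H^n(X;A)$ be the class of the quotient map.
If $X$ is compact and oriented, then $\int \tau \in A$ is a cycle, and it is the fundamental class.
If $X$ is not compact, then $\tau$ vanishes on every compact subset, and this gives (C).
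Thus the simultaneous induction and the patching of homology classes disappear.
We also need neither a stratification of $X$ nor finite generation of its homology.

Let us say what is borrowed.
The comparison of $X$ with $X_\top$ through Alexander--Spanier cohomology, and with it the implication (a) $\Rightarrow$ (b), comes from \cite{GP}, \cite{HS} and \cite[Section 2]{Mi}.
We reprove it in the form we need.
For its version with $\Z_2$-coefficients, see also \cite{KZ} and \cite{KLP}.
Lemma \ref{lem:tau} on the class $\tau$ is an instance of Yoneda's lemma.
Our contribution is to combine the two.

There are related results for other homology theories.
Friedman and McClure (\cite{FM}) construct fundamental classes in the intersection homology of stratified pseudomanifolds, by adapting the patching argument for manifolds.
Stratifications of the spaces considered here are studied in \cite{AT}.
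Orientability in terms of metric currents is treated in \cite{BBP} and \cite{CMMP}.
We use none of these results.

\subsection{An application to Alexandrov spaces}

By Perelman's stability theorem (\cite{Per}, \cite{Kap}), an open subset of an Alexandrov space which misses the boundary is an NB-space.
Our method also proves the duality theorem of \cite{Mi}, whose original proof depends on the good coverings of \cite{MY}.

\begin{theorem}[{\cite[Theorem 1.2]{Mi}}] \label{thm:PD}
Let $M$ be an oriented non-empty open subset of an $n$-dimensional Alexandrov space, disjoint from the boundary.
There are homomorphisms
\[
D_M : H^k_\cpt(M;\Q) \to H_{n-k}(M;\Q), \qquad 0 \le k \le n,
\]
which are bijective for $k=n$ and $k=n-1$.
They satisfy $D_N \circ f_\ast = f_\ast \circ D_M$ for every orientation-preserving topological embedding $f : M \to N$ between two such spaces of dimension $n$.
\end{theorem}

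\vspace{1em}
\noindent
{\bf Organization}.
Section \ref{sec:prelim} contains the computation of cohomology and the lemma on $\tau$.
We prove Theorem \ref{thm:main} in Sections \ref{sec:AB} and \ref{sec:C}, and Theorem \ref{thm:PD} in Section \ref{sec:PD}.

\section{Preliminaries} \label{sec:prelim}

The letters $A$ and $G$ denote arbitrary abelian groups, and $\check H^\ast$ denotes Alexander--Spanier cohomology.
Besides the elements of singular theory, we use the following classical facts.
All spaces in them are separable and metrizable.

\begin{itemize}
\item[(F1)] (\cite[Chapter III]{HW})
A subset of a countable union of compact sets of dimension $\le d$ has dimension $\le d$.
Further, $\dim (Y \times [0,1]) \le \dim Y + 1$.

\item[(F2)] (\cite[II.10, II.16, III.2]{Br})
If $F$ is closed in a locally compact space $Y$, then there is a long exact sequence, with coefficients in $A$,
\[
\cdots \to \check H^i_\cpt(Y \setminus F) \to \check H^i_\cpt(Y) \to \check H^i_\cpt(F) \to \check H^{i+1}_\cpt(Y \setminus F) \to \cdots,
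\]
and $\check H^i_\cpt(F;A) = 0$ for $i > \dim F$.

\item[(F3)] (\cite[Sections 6.5, 6.6, 6.9]{Sp})
There is a map $\check H^\ast(Y;A) \to H^\ast(Y;A)$, natural in $Y$ and $A$, which is an isomorphism for locally contractible $Y$.
If such a $Y$ is locally compact, then also $\check H^\ast_\cpt(Y;A) \cong H^\ast_\cpt(Y;A)$, naturally in $A$ and for open inclusions.

\item[(F4)] (Poincar\'e duality; see \cite{Sp2}, \cite{Sun})
For an $n$-manifold $N$ without boundary, with orientation system $\mathcal O$, the cap product with the fundamental classes gives an isomorphism
$H^i_\cpt(N;A) \cong H_{n-i}(N;\mathcal O \otimes A)$,
natural in $A$ and for open inclusions.
\end{itemize}

\subsection{The top cohomology of NB-spaces}

Let $X$ be an NB-space of dimension $n$.
In a conical neighborhood with radial coordinate $t$, the subcones $\{t<r\}$ form a neighborhood basis at the apex.
Hence $X$ is locally compact and locally contractible, and its non-empty open subsets are NB-spaces.

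\begin{lemma} \label{lem:top}
The set $X \setminus X_\top$ is empty if $n \le 2$, and has dimension at most $n-3$ if $n \ge 3$.
The set $X_\top$ is dense, and it is connected if $X$ is.
\end{lemma}
\begin{proof}
For $n \le 2$ the space $X$ is a manifold, since the cone over a circle is a plane.
Let $n \ge 3$, and assume the lemma in dimension $n-1$.
For a conical neighborhood $U = c(\Sigma)$, the set $U_\top$ contains $\Sigma_\top \times (0,\infty)$.
So $U_\top$ is connected and dense in $U$.
Its complement in $U$ is covered by the apex and the compact sets $(\Sigma \setminus \Sigma_\top) \times [1/j,j]$, $j \ge 2$, all of dimension $\le n-3$.
Countably many $U$ cover $X$, so (F1) gives the dimension bound.

Suppose that $X$ is connected and that $X_\top$ is the disjoint union of two non-empty open sets.
Their closures cover $X$, and so share a point.
For a conical neighborhood $U$ of this point, the connected set $U_\top$ meets both open sets, which is absurd.
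\end{proof}

Let $U \subset X$ be open.
By Lemma \ref{lem:top} and (F2), the groups $\check H^i_\cpt(U \setminus U_\top;A)$ vanish for $i \ge n-2$.
So (F2)--(F4) give isomorphisms
\begin{equation} \label{eq:key}
H^i_\cpt(U;A) \xleftarrow{\ \cong\ } H^i_\cpt(U_\top;A) \xrightarrow{\ \cong\ } H_{n-i}(U_\top;\mathcal O \otimes A)
\end{equation}
for $i \ge n-1$, natural in $U$ and in $A$.

\begin{proposition} \label{prop:coh}
Let $X$ be connected.
\begin{itemize}
\item[(1)] An orientation of $X_\top$ gives an isomorphism $\int : H^n_\cpt(X;A) \to A$, natural in $A$.
In this case, $H^n_\cpt(U;A) \to H^n_\cpt(X;A)$ is an isomorphism for every connected open $U \subset X$.
\item[(2)] If $X_\top$ is not orientable, then $H^n_\cpt(X;A) \cong A/2A$, naturally in $A$.
\item[(3)] In both cases, $\check H^n_\cpt(F;A) = 0$ for every closed subset $F \neq X$.
\end{itemize}
\end{proposition}
\begin{proof}
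For a local system on a connected manifold, $H_0$ is the group of coinvariants of any one fiber under the monodromy.
If $U$ is connected, then so is $U_\top$.
Hence $H_0(U_\top;\mathcal O \otimes A)$ is $A$ when $U_\top$ is oriented, and $A/2A$ when it is not orientable.
By \eqref{eq:key}, this proves (1) and (2).

For (3), put $U = X \setminus F$ and consider the exact sequence
\[
H^n_\cpt(U;A) \to H^n_\cpt(X;A) \to \check H^n_\cpt(F;A) \to H^{n+1}_\cpt(U;A).
\]
By \eqref{eq:key}, the last group is zero, and the first arrow is the map on $H_0$ induced by $U_\top \subset X_\top$.
This map is onto, because $U_\top$ is non-empty and $X_\top$ is connected.
\end{proof}

By excision, $H^\ast_\cpt(U;A) = \varinjlim H^\ast(X|K;A)$, where $K$ runs over the sets with compact closure in $U$.
If $U = c(\Sigma)$ is conical with apex $x$ and $V = \{t<1\}$, then
\begin{equation} \label{eq:cone}
H^\ast(X|x;A) \xrightarrow{\ \cong\ } H^\ast(X|V;A) \xrightarrow{\ \cong\ } H^\ast_\cpt(U;A).
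\end{equation}
Indeed, the sets $\{t \le r\}$ with $r \ge 1$ are cofinal, and the inclusions
$\Sigma \times (r,\infty) \subset \Sigma \times [1,\infty) \subset \Sigma \times (0,\infty)$
are homotopy equivalences.

\subsection{The tautological class}

Let $C$ be a chain complex of abelian groups, and put $T = C_n/\partial C_{n+1}$.
An $n$-cocycle with values in $A$ is the same as a homomorphism $f : T \to A$.
If $\tau \in H^n(C;T)$ is the class of the identity, then $[f] = f_\ast \tau$.

We write $\langle u,\alpha \rangle \in A \otimes G$ for the evaluation of $u \in H^n(C;A)$ on $\alpha \in H_n(C;G)$.
Since $T \otimes G = (C_n \otimes G)/\partial (C_{n+1} \otimes G)$, the group $H_n(C;G)$ is a subgroup of $T \otimes G$, and by definition
\begin{equation} \label{eq:tau}
\langle \tau, \alpha \rangle = \alpha \qquad \text{for all } \alpha \in H_n(C;G).
\end{equation}
By a {\it natural functional} we mean a family of homomorphisms $\lambda : H^n(C;A) \to A$, one for each $A$, commuting with all homomorphisms of coefficients.

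\begin{lemma} \label{lem:tau}
The map $\alpha \mapsto \langle \,\cdot\,, \alpha \rangle$ is an isomorphism from $H_n(C)$ onto the group of natural functionals.
\end{lemma}
\begin{proof}
It is injective by \eqref{eq:tau}.
Given $\lambda$, put $z = \lambda(\tau) \in T$.
Naturality gives $\lambda[f] = f(z)$ for every $f : T \to A$.
The cocycle $\partial : T \to C_{n-1}$ is the coboundary of the identity of $C_{n-1}$, so $\partial z = \lambda[\partial] = 0$.
Thus $z \in H_n(C)$ and $\lambda = \langle \,\cdot\,, z \rangle$.
\end{proof}

\subsection{Notions of orientability}

\begin{definition}[\cite{Mi}] \label{def:ori}
A {\it cohomological orientation} of $X$ is a family of generators $o^x \in H^n(X|x) \cong \Z$, $x \in X$, with the following property.
Each point has an open neighborhood $W$ such that the maps $H^n(X|y) \to H^n(X|W)$, $y \in W$, are isomorphisms sending all the $o^y$ to the same element.

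A {\it homological orientation} of $X$ is a family of generators $o_x \in H_n(X|x) \cong \Z$, $x \in X$, such that each point has an open neighborhood $W$ and a class in $H_n(X|W)$ which maps to $o_y$ for all $y \in W$.
\end{definition}

For a manifold, the second notion is the usual definition of an orientation.

\section{Proof of Theorem \ref{thm:main} (A) and (B)} \label{sec:AB}

Let $X$ be a connected NB-space of dimension $n$.
If $X_\top$ is oriented and $K \subset X$ is relatively compact, we also write $\int$ for the composite $H^n(X|K;A) \to H^n_\cpt(X;A) \to A$.

\begin{proposition} \label{prop:class}
Let $X_\top$ be oriented.
\begin{itemize}
\item[(1)] For each relatively compact $K \subset X$, there is a unique $o_K \in H_n(X|K)$ such that $\langle u, o_K \rangle = \int u$ for all $A$ and all $u \in H^n(X|K;A)$.
If $L \subset K$, then $o_K$ maps to $o_L$.
\item[(2)] If $K$ is a point, or if $K = X$ is compact, then $H_n(X|K)$ is infinite cyclic with generator $o_K$, and $H_{n-1}(X|K)$ is free.
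\end{itemize}
\end{proposition}
\begin{proof}
Lemma \ref{lem:tau}, applied to the singular chain complex of $(X|K)$, gives $o_K$.
Its image in $H_n(X|L)$ has the property which characterizes $o_L$.
This proves (1).

In (2), the map $\int : H^n(X|K;A) \to A$ is an isomorphism for every $A$, by Proposition \ref{prop:coh} (1) and \eqref{eq:cone}.
A natural homomorphism $A \to A$ is multiplication by an integer, namely by its value at $1 \in \Z$.
So the natural functionals form an infinite cyclic group generated by $\int$, and Lemma \ref{lem:tau} gives the first claim.
By the universal coefficient theorem, $\mathrm{Ext}(H_{n-1}(X|K),A)$ is the group of those $u \in H^n(X|K;A)$ which evaluate to zero on $H_n(X|K)$.
Such a $u$ has $\int u = \langle u,o_K \rangle = 0$, so $u=0$.
As $A$ is arbitrary, $H_{n-1}(X|K)$ is projective, hence free.
\end{proof}

\begin{proof}[Proof of $(\mathrm A)$ and $(\mathrm B)$]
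(a) $\Leftrightarrow$ (d).
The classes $o_x$ of Proposition \ref{prop:class} form a homological orientation: use $o_W$ for any relatively compact open $W$.
Conversely, a homological orientation of $X$ restricts to one of $X_\top$ by excision.

(a) $\Rightarrow$ (b).
This is Proposition \ref{prop:coh} (1) together with \eqref{eq:cone}.

(b) $\Rightarrow$ (c).
Let $o^x$ be the preimage of a fixed generator of $H^n_\cpt(X)$.
Given $x$, take $V$ as in \eqref{eq:cone}.
For each $y \in V$, the composite
\[
H^n(X|y) \to H^n(X|V) \to H^n_\cpt(X)
\]
is an isomorphism.
The first arrow is one for $y=x$, so the second arrow is an isomorphism.
Hence the first is an isomorphism for all $y \in V$, and the image of $o^y$ does not depend on $y$.

(c) $\Rightarrow$ (a).
Let $x \in X_\top$, and let $W \ni x$ be as in Definition \ref{def:ori}.
Let $V \ni x$ be the open unit ball of a chart $\mathbb R^n \subset W$.
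For $y \in V$, the first arrow and the composite in $H^n(X|y) \to H^n(X|V) \to H^n(X|W)$ are isomorphisms.
So all the $o^y$ with $y \in V$ map to the same generator of $H^n(X|V) \cong \Z$.
The dual generator of $H_n(X|V)$ maps to the generator of $H_n(X|y)$ dual to $o^y$.
Thus the duals of the $o^y$, $y \in X_\top$, orient $X_\top$.

Now let $X$ be compact.
If (a) holds, then Proposition \ref{prop:coh} (1) gives (g) and (h), and Proposition \ref{prop:class} gives (e), (f) and the statement (B).
Further, $H_n(X) \to H_n(X|x)$ sends $o_X$ to $o_x$, so it is an isomorphism.

If (a) fails, then $H^n(X;A) \cong A/2A$ naturally in $A$, so (g) and (h) fail.
A natural homomorphism $A/2A \to A$ vanishes for $A = \Z$.
It then vanishes for every $A$, since each element of $A$ lies in the image of a homomorphism $\Z \to A$.
By Lemma \ref{lem:tau} we get $H_n(X) = 0$, so (e) and (f) fail.

It remains to see that $H_n(X) \neq 0$ forces $X$ to be compact.
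This is a case of (C), whose proof does not use the present section.
\end{proof}

\section{Proof of the vanishing theorem} \label{sec:C}

\begin{proof}[Proof of Theorem \ref{thm:main} $(\mathrm C)$]
Let $X$ be non-compact and $\alpha \in H_n(X;G)$.
Then $\alpha = \iota_\ast \beta$ for the inclusion $\iota$ of a compact set $K \neq X$ and some $\beta \in H_n(K;G)$.
Let $\tau \in H^n(X;T)$ be the tautological class of the singular chain complex of $X$.
By (F3), $\tau$ comes from $\check H^n(X;T)$, so $\iota^\ast \tau$ comes from $\check H^n(K;T) = \check H^n_\cpt(K;T)$.
This group is zero by Proposition \ref{prop:coh} (3).
Therefore \eqref{eq:tau} gives
\[
\alpha = \langle \tau, \iota_\ast \beta \rangle = \langle \iota^\ast \tau, \beta \rangle = 0.
\]
Theorem \ref{thm:main} is now proved.
\end{proof}

\section{Proof of Theorem \ref{thm:PD}} \label{sec:PD}

We use two facts of Alexandrov geometry.
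Let $M$ be as in Theorem \ref{thm:PD}, with $n \ge 3$.
First, each $x \in M$ has a conical neighborhood $c(\Sigma_x)$, where the space of directions $\Sigma_x$ is a compact Alexandrov $(n-1)$-space of curvature $\ge 1$ without boundary (\cite{Per}, \cite{Kap}).
Second, $\pi_1(\Sigma_x)$ is finite, by the Bonnet--Myers theorem (\cite[Theorem 2.10]{HS}).

\begin{proof}[Proof of Theorem \ref{thm:PD}]
For disconnected $M$, define $\int$ by summing over the components.
Proposition \ref{prop:class} (1) then holds with the same proof.
Put $D_M(u) = o_K \cap u$ for $u \in H^k(M|K;\Q)$ with $K$ compact.
On the manifold $M_\top$, the functional $\int$ is evaluation on the usual fundamental classes.
So these are the $o_K$, and $D_{M_\top}$ is the isomorphism of (F4).

An orientation-preserving open embedding preserves $\int$, hence the classes $o_K$, and hence commutes with the maps $D$.
Moreover, every embedding $f : M \to N$ is open (cf.\ \cite[Section 3]{KZ}).
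Indeed, for conical $U \subset M$, the set $f(U)$ is connected and locally compact, so it is closed in a connected open set $W \subset N$.
Since $H^n_\cpt(U) \cong \Z$, Proposition \ref{prop:coh} (3) forces $f(U) = W$.

Apply this naturality to the inclusion $j : M_\top \to M$.
By \eqref{eq:key}, it remains to show that $j$ induces isomorphisms on $H_0(-;\Q)$ and $H_1(-;\Q)$.
Lemma \ref{lem:top} settles $H_0$, and also the case $n \le 2$.
Let $n \ge 3$, assume the theorem in dimension $n-1$, and let $U = c(\Sigma_x)$.
The space $\Sigma_x$ is orientable, since $(\Sigma_x)_\top \times (0,\infty)$ is open in $M_\top$.
By \eqref{eq:key}, \eqref{eq:cone} and the inductive hypothesis,
\[
H_1(U_\top;\Q) \cong H^{n-1}_\cpt(U;\Q) \cong H^{n-2}(\Sigma_x;\Q) \cong H_1(\Sigma_x;\Q) = 0.
\]
Such sets $U$ form a basis of $M$, and each $U_\top$ is connected.
So the direct images of the constant sheaf satisfy $j_\ast \Q = \Q$ and $R^1 j_\ast \Q = 0$.
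Leray's exact sequence (\cite[IV.6]{Br})
\[
0 \to H^1(M;j_\ast \Q) \to H^1(M_\top;\Q) \to H^0(M;R^1 j_\ast \Q)
\]
shows that $j$ induces an isomorphism on $H^1(-;\Q)$, and therefore on $H_1(-;\Q)$.
\end{proof}

\end{document}
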